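\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Failure of the $L^p$-Dolbeault lemma]
{Failure of the $L^p$-Dolbeault lemma at terminal singularities,
and sharp $\dbar$-estimates for weighted homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32W05, 32S05, 32A26, 14B05}
\keywords{Cauchy-Riemann equations, sup-norm estimates,
$L^p$-estimates, terminal singularities, weighted homogeneous varieties}

\begin{document}
\begin{abstract}
For every $2<p\leq\infty$ we construct an isolated Gorenstein terminal
singularity at which the $\dbar$-equation is not locally solvable in $L^p$,
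in a degree in which it is solvable in $L^2$. For $p=\infty$ this happens
for $(0,q)$-forms of every degree $q\geq2$, even for data with compact support
and any prescribed finite number of derivatives. Bounded solvability also
fails on some explicit hypersurfaces. Finally, we find the optimal growth of
solutions for compactly supported bounded $(0,q)$-forms on weighted
homogeneous varieties with weights between $a$ and $b$. Bounded solutions
exist on all these varieties if and only if $(q-1)b\leq qa$.
\end{abstract}

\maketitle
\section{Introduction}

On a complex manifold the equation $\dbar g=\lambda$ can be solved locally
in $L^p$, for every $p$ and in every degree. A basic problem of complex
analysis on singular varieties is to decide which singularities preserve
this property. For $p=2$ the answer is governed by a resolution of
singularities; see \cite{OV,R2}. In particular, Forn{\ae}ss, {\O}vrelid and
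Vassiliadou \cite{FOV} solved the equation in $L^2$ for $(0,q)$-forms,
$1\leq q\leq n-2$, at every isolated Cohen-Macaulay singularity of dimension
$n$. Ruppenthal \cite{R3} proved an $L^2$-Dolbeault lemma for the minimal
extension of $\dbar$ at all rational singularities.

The known results for $p>2$ suggest a similar picture. Bounded data were
first treated on special varieties by Forn{\ae}ss and Gavosto \cite{FG} and
by Acosta and Zeron \cite{AZ}. Ruppenthal and Zeron \cite{RZ1,RZ2} found
solution formulae for compactly supported forms on weighted homogeneous
varieties, and proved $L^p$-estimates for all $p$ and $q$ when the variety is
a cone. By \cite{R1}, the Dolbeault lemma holds in $L^p$, $2<p\leq\infty$, on
every cone with an isolated rational singularity. The Koppelman formulae of
\cite{AS} have given positive results on cones of low degree \cite{LR} and on
canonical surfaces \cite{ALRSW}. Moreover, on any Stein space of pure
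dimension $n$, a bounded $\dbar$-closed $(0,q)$-form with compact support has
an $L^2$-solution if $q<n$, and this solution can be chosen bounded if $q=1$;
see \cite[Theorems 4.2 and 4.3]{R3}.

These results leave open what happens for $p>2$ and $q\geq2$ on varieties of
higher dimension which are not cones. We show that the positive results do
not extend, even to the mildest class of singularities of the minimal model
program. We also determine exactly how far the weights of a weighted
homogeneous variety may differ before bounded solvability can fail.

\begin{definition}
Let $\beta\in\zz^N$ have positive entries, called the \textbf{weights}. For
$w\in\cc$ and $z\in\cc^N$ put
\[
w^\beta*z:=(w^{\beta_1}z_1,\dots,w^{\beta_N}z_N),\qquad
\varrho(z):=\max_k|z_k|^{1/\beta_k}.
\]
An algebraic variety $\Sigma\subset\cc^N$ is \textbf{weighted homogeneous} if
it is invariant under this action. A function or form has \textbf{weight} $e$
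if pulling it back by $z\mapsto t^\beta*z$ multiplies it by $t^e$, for all
real $t>0$.
\end{definition}

All varieties are pure dimensional. The regular part $\Sigma^*$ carries the
metric induced by $\cc^N$, which defines the pointwise norm $|\cdot|_\Sigma$
and the spaces $L^p$. Every $(0,q)$-form $\lambda$ on $\Sigma^*$ can be
written as $\sum\lambda_I\,d\overline{z_I}$ with
$|\lambda_I|\leq|\lambda|_\Sigma$. We say that $\lambda$ is of class $C^M$ if
it is the restriction of a $C^M$-form on $\cc^N$. Compact support means
compact support in $\Sigma$, and $\dbar$ is taken in the sense of
distributions on $\Sigma^*$. So no boundary condition is imposed on
solutions at the singular set.

\begin{theorem}[\textbf{Main}]\label{main}
Let $q\geq2$ and $M\geq0$ be integers. There exist a weighted homogeneous
variety $\Sigma$ of dimension $n\geq q+2$, whose only singularity is a
Gorenstein terminal point at the origin, and a $\dbar$-closed $(0,q)$-form
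$\lambda$ of class $C^M$ with compact support in $\Sigma$, such that
$\dbar g=\lambda$ has no bounded solution in any punctured neighborhood of
the origin.
\end{theorem}

Terminal singularities are rational \cite[Theorem 5.22]{KM}, so the
obstruction is not detected by the cohomology of the structure sheaf of a
resolution. The variety $\Sigma$ is a cyclic quotient of a Fermat cone on
which bounded solutions always exist, by \cite{R1}. Hence estimates in degree
$q\geq2$ cannot in general be pushed forward from a covering cone, as was
proposed for $q=1$ in \cite[Section 5]{RZ1}. We prove Theorem~\ref{main} in
Section~\ref{sec:main}. In Section~\ref{sec:lp} we show that no exponent
larger than $2$ is exempt.

\begin{theorem}[\textbf{$L^p$-Estimates}]\label{lp}
Let $2<p<\infty$. There exist a weighted homogeneous variety $\Sigma$ of some
dimension $n$, whose only singularity is a Gorenstein terminal point at the
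origin, and a $\dbar$-closed $(0,q)$-form $\lambda\in L^p$ with compact
support and $2\leq q\leq n-2$, such that $\dbar g=\lambda$ has no
$L^p$-solution in any punctured neighborhood of the origin.
\end{theorem}

Thus $p=2$ is the largest exponent for which the theorem of \cite{FOV} holds.
Its sup-norm analogue is false even for hypersurfaces, as the case $q\geq3$
of the next result shows. The proof is in Section~\ref{sec:hyp}.

\begin{theorem}[\textbf{Hypersurfaces}]\label{hyp}
Let $q\geq2$ and $\ell\geq\max(3,2q-3)$ be integers, and put
$E=2\ell(\ell+1)$. The hypersurface
\begin{equation}\label{eq:hyp}
\Big(x_0^{\ell+1}-\sum_{j=2}^qx_jy_j\Big)^2+x_1^E
+\sum_{j=2}^q\big(x_j^{2\ell+2}+y_j^E\big)=0
\end{equation}
in $\cc^{2q}$ is singular only at the origin. It carries a bounded
$\dbar$-closed $(0,q)$-form $\lambda$ with compact support such that
$\dbar g=\lambda$ has no bounded solution in any punctured neighborhood of
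the origin.
\end{theorem}

The first case is the threefold $(w^4-xy)^2+t^{24}+x^8+y^{24}=0$ in $\cc^4$.
Our last result, proved in Section~\ref{sec:weights}, gives the optimal
substitute for the sup-norm estimate of \cite{RZ2} when the weights are not
all equal.

\begin{theorem}[\textbf{Weights}]\label{weights}
Let $q\geq2$ and $1\leq a<b$ be integers, and put $\gamma=(q-1)b-qa$.
\begin{enumerate}
\item Let $\Sigma\subset\cc^N$ be weighted homogeneous, with arbitrary
singular locus and all weights in $[a,b]$. Let $\lambda$ be a bounded
$\dbar$-closed $(0,q)$-form with support in $\{\varrho\leq R\}$. Then
formula~\eqref{eq:formula} below solves $\dbar g=\lambda$ on
$\Sigma^*\setminus\{0\}$, and
\[
|g|_\Sigma\leq C(N,q,a,b,R)\,\|\lambda\|_\infty\,\varrho^{-\gamma}
\quad\hbox{on }\{0<\varrho\leq R\}.
\]
\item For every $n\geq2q-1$ there are such a variety $\Sigma$, which is an
$n$-dimensional complete intersection singular only at the origin, and such a
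form $\lambda$, for which no local solution satisfies
$|g|_\Sigma=o(\varrho^{-\gamma})$ at the origin.
\end{enumerate}
In particular, locally bounded solutions exist for all $\Sigma$ and $\lambda$
as in $(1)$ if and only if $b/a\leq q/(q-1)$.
\end{theorem}

All the examples rest on one mechanism. The variety contains a
$q$-dimensional subvariety $Z$ along which the metric shrinks unusually fast.
We extend a cohomology class of degree $q-1$ from $Z\setminus\{0\}$ to a
neighborhood, and cut it off in a region where the metric is much larger. The
derivative of the resulting form is then small, but every solution has to
carry the original class on $Z$, where it is large. Testing solutions on
analytic subsets is a classical device in counterexamples at the boundary of
pseudoconvex domains \cite{Si}. In our examples the dimension grows as $p$
tends to $2$. We do not know whether bounded solvability can fail on a
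complete intersection with canonical singularities.

\section{Proof of Main Theorem}\label{sec:main}

We begin with a construction which is shared by all the examples. Fix
$q\geq2$, and use coordinates $x=(x_0,\dots,x_q)$ and $y=(y_1,\dots,y_s)$.
Let $X\subset\cc^{q+1}\times\cc^s$ be a complete intersection of dimension
$n\geq q+1$, smooth outside the origin, which meets $\{y=0\}$ in the set
\[
Z=\{x\in\cc^{q+1}:\xi_0+\dots+\xi_q=0\},\qquad\xi_j:=x_j^{d_j}.
\]
Give $x_j$ a weight $b_j$ such that $b_jd_j$ is independent of $j$, and give
all the $y_l$ a common weight $a$. These weights define $\varrho$. The variety
$X$ need not be weighted homogeneous. Choose integers $0\leq\kappa_0<d_0$ and
$\kappa_1,\dots,\kappa_q\geq1$, and a polynomial $h$ equal to $x_0^{\kappa_0}$
on $Z$. We take $h=x_0^{\kappa_0}$ except in Section~\ref{sec:hyp}. Put
\[
e:=\kappa_0b_0-\sum_{j=1}^q\kappa_jb_j,\qquad r:=|x_1|^{1/b_1},\qquad
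x':=(x_1,\dots,x_q).
\]

Let $\chi:\rr\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$
on $[2,\infty)$, and let $0<\delta\leq1/(8q)$. Where $x_1\neq0$, define
\begin{equation}\label{eq:u}
u:=\chi\Big(\frac{\|y\|}{\delta r^a}\Big)
\frac{h}{x_1^{\kappa_1}\cdots x_q^{\kappa_q}}\;
\dbar\chi_2\wedge\dots\wedge\dbar\chi_q,\qquad
\chi_j:=\chi\Big(\frac{|\xi_j|}{\delta|\xi_1|}\Big).
\end{equation}
This form vanishes outside the closed set
\[
S:=\big\{(x,y)\in X:\ \|y\|\leq2\delta r^a,\ \
\delta|\xi_1|\leq|\xi_j|\leq2\delta|\xi_1|\ \hbox{ for }2\leq j\leq q\big\},
\]
which meets $\{x_1=0\}$ only at the origin. So $u$ extends by zero to a smooth
$(0,q-1)$-form on $X\setminus\{0\}$. The form
\[
f:=\dbar u
\]
is supported in $T:=S\cap\{\|y\|\geq\delta r^a\}$. In particular, $u$ is
$\dbar$-closed near $Z\setminus\{0\}$. If $X$ is weighted homogeneous and
$h=x_0^{\kappa_0}$, then $u$ and $f$ have weight $e$.

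The Poincar\'e residue $x_0^{1-d_0}dx_1\wedge\dots\wedge dx_q$ is holomorphic
on $Z\setminus\{0\}$. Hence so is the following form, which has weight $-e$:
\[
\omega:=x_0^{-\kappa_0}x_1^{\kappa_1-1}\cdots x_q^{\kappa_q-1}\,
dx_1\wedge\dots\wedge dx_q .
\]
The first lemma is a standard residue calculation.

\begin{lemma}[\textbf{Period}]\label{period}
Let $\phi$ be a smooth function which equals $1$ near the origin and has
compact support on $Z$. Then
\[
\Pi:=\int_Zu\wedge\dbar\phi\wedge\omega
\]
is independent of $\phi$ and different from zero.
\end{lemma}

\begin{proof}
Independence follows from Stokes' theorem. Take $\phi=\chi(\|x'\|)$. The
integrand is then the pull-back of
\begin{equation}\label{eq:period}
d\chi_2\wedge\dots\wedge d\chi_q\wedge d\phi\wedge
\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_q}{x_q}
\end{equation}
under the $d_0$-sheeted projection $x\mapsto x'$. Integration over the
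arguments of $x_1,\dots,x_q$ gives $\pm(2\pi i)^q$. In the remaining variables
$\log|x_1|$ and $\log|\xi_j/\xi_1|$, $j\geq2$, we integrate first the
derivative of $\phi$ and then those of the $\chi_j$. Each gives $-1$. Thus
$\Pi=\pm d_0(2\pi i)^q$.
\end{proof}

We shall use Scheja's extension theorem \cite{Sch} in the following form. If
$U$ is the intersection of $X$ with a ball centered at the origin, then
$H^j(U\setminus\{0\},\mathcal O)=0$ for $1\leq j\leq n-2$, because $U$ is Stein
and Cohen-Macaulay. In particular,
\begin{equation}\label{eq:scheja}
H^{q-1}(U\setminus\{0\},\mathcal O)=0.
\end{equation}

\begin{lemma}[\textbf{Obstruction}]\label{obstruction}
Let $F:X\to\cc^N$ be a polynomial map which is an immersion on
$X\setminus\{0\}$, and give $X\setminus\{0\}$ the metric pulled back by $F$.
Assume that each $F_l|_Z$ is zero or has a weight $\beta_l$. Assume also that
there are an index $j_0$ and a number $\nu$ such that
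$\beta_I:=\sum_{l\in I}\beta_l\geq\nu$ whenever $|I|=q-1$ and
$dF_I\wedge dx_{j_0}\not\equiv0$ on $Z$. Then no solution of $\dbar g=f$ in a
punctured neighborhood of the origin satisfies $|g|=o(\varrho^{e-\nu})$.
In particular, there is no bounded solution if $e<\nu$.
\end{lemma}

\begin{proof}
Suppose that $g$ is such a solution on $U\setminus\{0\}$, with $U$ as above and
$\varrho\leq1$ on $U$. After shrinking $U$, we have
$|g|\leq\Lambda:=\varepsilon\varrho^{e-\nu}$ almost everywhere, where
$\varepsilon$ is a positive bounded continuous function which tends to zero at
the origin.

We first replace $g$ by a smooth solution, which can be restricted to $Z$.
Recall that a bounded $\dbar$-closed form on a manifold has continuous local
primitives; see \cite{HL}. Patching them with a partition of unity shows that
$g-u$ is the sum of a continuous closed form and $\dbar$ of a continuous form.
The continuous forms with continuous $\dbar$ are a fine resolution of
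$\mathcal O$. So \eqref{eq:scheja} gives a continuous form $\Gamma$ on
$U\setminus\{0\}$ with $g-u=\dbar\Gamma$.

Let $(\varphi_\alpha)_{\alpha\geq1}$ be a locally finite partition of unity on
$U\setminus\{0\}$ with compact supports in coordinate charts. Let $J_\alpha$ be
convolution in the corresponding chart with a nonnegative mollifier of small
support. The forms
$c_\alpha=\dbar\varphi_\alpha\wedge\Gamma-\varphi_\alpha u$ are continuous, and
their sum is $-u$. Hence
\[
g':=u+\dbar\sum_\alpha J_\alpha(\varphi_\alpha\Gamma)
=\sum_\alpha J_\alpha(\varphi_\alpha g)+\sum_\alpha(J_\alpha c_\alpha-c_\alpha).
\]
The metric, $\varphi_\alpha\Lambda$ and $c_\alpha$ are continuous. So we can
choose the mollifiers such that the sums are locally finite and
\[
|J_\alpha(\varphi_\alpha g)|+|J_\alpha c_\alpha-c_\alpha|
\leq(\varphi_\alpha+2^{-\alpha})\Lambda .
\]
Then $g'=\sum g_I\,d\overline{F_I}$ with $|g_I|\leq2\Lambda$ everywhere. Since
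$g'-u$ is $\dbar$ of a smooth form, Stokes' theorem gives
\begin{equation}\label{eq:test}
\Pi=\int_Zg'\wedge\dbar\phi\wedge\omega
\end{equation}
for every $\phi$ as in Lemma~\ref{period} with support in $U$.

Fix one such function $\phi_0$, apply \eqref{eq:test} to
$\phi=\phi_0\,\chi(|x_{j_0}|/t)$, and let $t\to0$. The term containing
$\dbar\phi_0$ is an integral over a compact subset of $Z\setminus\{0\}$, and it
tends to zero by dominated convergence. With
$A_t=Z\cap\{t\leq|x_{j_0}|\leq2t\}$, the other term is at most a constant times
\begin{equation}\label{eq:mu}
\sum_I\int_{A_t\cap U}\varepsilon\,d\mu_I,\qquad
d\mu_I:=\varrho^{e-\beta_I}\,
\frac{|d\overline{F_I}\wedge d\overline{x_{j_0}}\wedge\omega|}{|x_{j_0}|}.
\end{equation}
Here the numerator denotes the measure defined by a form of top degree on $Z$,
and we used that $\beta_I\geq\nu$ in all nonzero terms.

The measure $\mu_I$ is finite on compact subsets of $Z\setminus\{0\}$, because
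$x_{j_0}$ is a local coordinate at each of its zeros there. It is also
invariant under the weighted dilations. So it is the product of
$d\varrho/\varrho$ and a finite measure on $Z\cap\{\varrho=1\}$, and therefore
$\mu_I(A_1)<\infty$. We transport the integrals in \eqref{eq:mu} to $A_1$ by a
dilation. The integrands are then bounded and tend to zero pointwise. Hence
$\Pi=0$, which contradicts Lemma~\ref{period}.
\end{proof}

The next lemma will show that the datum $f$ is nevertheless small.

\begin{lemma}[\textbf{Regularity}]\label{regular}
Let $\Sigma\subset\cc^N$ be weighted homogeneous and smooth outside the origin,
and let $f$ be a smooth $(0,q)$-form of weight $e$ on $\Sigma\setminus\{0\}$,
with support $K\subset\Sigma\setminus\{0\}$. Let $\pi:\cc^N\to\cc^{N'}$ be the
projection onto some coordinates of weight at most $A$. Assume that $\pi\neq0$
on $K$, and that each point of $\pi(K)$ has a neighborhood $W$ carrying a
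smooth form $f_W$ with $f=\pi^*f_W$ on $\Sigma\cap\pi^{-1}(W)$. Then
$|f|_\Sigma\lesssim\varrho^{e-qA}$ for $\varrho\leq1$, and $f$ is of class
$C^M$ if $e>(q+M)A$.
\end{lemma}

\begin{proof}
The set $K$ is compact modulo dilations. So $\pi(K)$ meets the unit sphere of
$\cc^{N'}$ in a compact set, and $\varrho\circ\pi$ is comparable to $\varrho$
on $K$. Patching finitely many $f_W$ by a partition of unity near that compact
set gives a smooth form $f'=\sum f'_I\,d\overline{z_I}$ on $\cc^{N'}$ with
$\pi^*f'=f$ at all points of $\Sigma$ where $\|\pi\|=1$. Extend each $f'_I$
from the sphere to $\cc^{N'}\setminus\{0\}$ as a function of weight
$e-\beta_I\geq e-qA$. The resulting form $\tilde f$ is smooth and has weight
$e$, so $\pi^*\tilde f=f$ wherever $\pi\neq0$. This proves the estimate.

If $e>(q+M)A$, all derivatives of order at most $M$ of the coefficients of
$\tilde f$ have positive weight. Hence $\tilde f$ extends by zero to a
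$C^M$-form on $\cc^{N'}$. The identity $\pi^*\tilde f=f$ persists where
$\pi=0$, since both sides vanish there.
\end{proof}

We now introduce the varieties used in Theorems~\ref{main} and~\ref{lp}. Let
$k\geq3$ and $m=k^2-1$. Let $D$ be a positive multiple of $m$, and let
$c\in\{1,2\}$. Consider the Fermat cone
\begin{equation}\label{eq:fermat}
X=\{x_0^D+\dots+x_q^D+y_1^D+\dots+y_s^D=0\}
\end{equation}
of dimension $n=q+s$, with $d_j=D$ and $a=b_j=1$. The group $G$ of $m$-th roots
of unity acts on $X$ by
\begin{equation}\label{eq:group}
\zeta\cdot(x_0,x',y)=(\zeta^cx_0,\ \zeta x',\ \zeta^{-k}y).
\end{equation}
The action is free on $X\setminus\{0\}$, because $(x',y)\neq0$ there and $k$ is
prime to $m$. Let $F_1,\dots,F_N$ be the nonconstant invariant monomials of
degree at most $m$. They generate the ring of invariants. Thus $\Sigma:=F(X)$
is the normal variety $X/G$. It is weighted homogeneous with weights
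$\deg F_l$, and $F:X\setminus\{0\}\to\Sigma\setminus\{0\}$ is an unramified
covering.

We claim that $\Sigma$ is Gorenstein and terminal if
\begin{equation}\label{eq:terminal}
c+q\equiv ks\pmod m\qquad\hbox{and}\qquad n+1-D>m.
\end{equation}
Indeed, $\Sigma$ is Cohen-Macaulay because $\mathcal O_\Sigma$ is a direct
summand of $F_*\mathcal O_X$. The congruence says that the Poincar\'e residue
form of $X$ is $G$-invariant, so it trivializes the canonical sheaf of
$\Sigma$. The blow-up of the origin resolves $X$, and its smooth exceptional
divisor has log discrepancy $n+1-D>0$. So every divisor over $0\in X$ has log
discrepancy at least $n+1-D$. Passing to the quotient divides a log
discrepancy by a ramification index, which is at most $m$; see the proof of
\cite[Proposition 5.20]{KM}. Hence all log discrepancies over $0\in\Sigma$
exceed $1$, as claimed.

Suppose now that $c\kappa_0\equiv\kappa_1+\dots+\kappa_q$ modulo $m$. Then $u$
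and $f$ are $G$-invariant, and we regard them as forms on
$\Sigma\setminus\{0\}$. We claim that
\begin{equation}\label{eq:applies}
\hbox{Lemma~\ref{regular} applies to $f$ with $A=k+1$.}
\end{equation}
Let $\pi$ consist of the $F_l$ of degree at most $k+1$. At a point of the
support of $f$ we have $x_1\neq0$ and $y_l\neq0$ for some $l$. The monomials
\[
V=x_1^ky_l,\quad V'=x_1y_l^k,\quad x_0x_1^{k-c}y_l,\quad
x_jx_1^{k-1}y_l\ \ (j\geq2),\quad x_1^ky_{l'}
\]
are components of $\pi$. Dividing the last three by $V$ gives $x_0/x_1^c$,
$x_j/x_1$ and $y_{l'}/y_l$. Every invariant monomial is a product of such
ratios and a Laurent monomial $x_1^iy_l^{i'}$, with $(i,i')$ in the lattice
\begin{equation}\label{eq:lattice}
\{(i,i')\in\zz^2:i\equiv ki'\ (\mathrm{mod}\ m)\}=\zz(k,1)+\zz(1,k).
\end{equation}
Equality holds because the right side is contained in the left, and both have
index $m$. So $x_1^iy_l^{i'}$ is a Laurent monomial in $V$ and $V'$. Hence
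there is a holomorphic map $\sigma$ from $\{VV'\neq0\}\subset\cc^{N'}$ to
$\cc^N$ such that $\sigma\circ\pi$ is the identity on
$\Sigma\cap\{VV'\neq0\}$. Pulling back by $\sigma$ a smooth local extension of
$f$ to $\cc^N$ gives the required forms $f_W$. This proves
\eqref{eq:applies}.

To finish the proof of Theorem~\ref{main}, choose $k$ so large that
\[
e:=(q+M)(k+1)+1\quad\hbox{satisfies}\quad2e+q\leq m=k^2-1 .
\]
Take $c=2$ and $D=m$. Since $k$ is prime to $m$, we can choose $s$ satisfying
\eqref{eq:terminal}, with $s\geq2$. Put
\[
\kappa_0=m-e,\qquad\kappa_1=m-2e-q+1,\qquad\kappa_2=\dots=\kappa_q=1.
\]
Then $\kappa_1\geq1$ and $\kappa_1+\dots+\kappa_q=m-2e$. So $u$ has weight $e$,
and it is invariant because $2\kappa_0-(m-2e)=m$. By \eqref{eq:applies}, the
form $f$ is of class $C^M$ on $\Sigma$.

A monomial $F_l$ which does not vanish identically on $Z$ involves only $x$. If
it has degree $d$, and degree $i\leq d$ in $x_0$, then $d+i$ is a positive
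multiple of $m$. Hence $d\geq m/2$. Lemma~\ref{obstruction} therefore applies
with $\nu=(q-1)m/2>e$. A bounded solution of $\dbar g=f$ near $0\in\Sigma$
would pull back to one on $X$ for the metric of that lemma, so none exists.

Finally, let $\psi$ be a smooth function with compact support in $\cc^N$ and
equal to $1$ near the origin. The form
\begin{equation}\label{eq:lambda}
\lambda:=\dbar(\psi u)=\psi f+\dbar\psi\wedge u
\end{equation}
is $\dbar$-closed, has compact support, and equals $f$ near the origin. Its
last term is smooth with compact support in $\Sigma\setminus\{0\}$, so
$\lambda$ is of class $C^M$. This proves Theorem~\ref{main}.\qed

\section{$L^p$-Estimates}\label{sec:lp}

We prove Theorem~\ref{lp} with the quotient $\Sigma=X/G$ given by
\eqref{eq:fermat} and \eqref{eq:group}, now with $c=1$. Fix an integer $k$ with
$k>2/(p-2)$ and $k\geq3p/2$. We need $q$ and $s$ such that
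\begin{equation}\label{eq:theta}
\theta:=q-1-\frac{2(q+s)}p\quad\hbox{satisfies}\quad1\leq\theta<k-2.
\end{equation}
Start with $q=m-1$ and with a multiple $s\geq3m$ of $m$ so large that
$\theta<1$. Replacing $(q,s)$ by $(q+k,s+1)$ preserves the congruence in
\eqref{eq:terminal}. It increases $\theta$ by $k-2(k+1)/p$, which lies in
$(0,k-3]$. So \eqref{eq:theta} holds after finitely many steps.

Let $D$ be the multiple of $m$ with $q+m<D\leq q+2m$. Then
$n+1-D\geq s+1-2m>m$, so $\Sigma$ is Gorenstein and terminal. Take
$\kappa_0=q+m$ and $\kappa_1=\dots=\kappa_q=1$. The form $u$ is invariant and
has weight $e=m$. Define $\lambda$ by \eqref{eq:lambda}.

We first check that $\lambda\in L^p$. The degrees $(i,i')$ of an invariant
monomial in $x$ and $y$ lie in the lattice \eqref{eq:lattice}. So all weights
of $\Sigma$ are positive multiples of $k+1$. For $t\leq1$ the dilation by $t$
thus has Lipschitz constant at most $t^{k+1}$, and the shell
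$\Sigma\cap\{t/2\leq\varrho\leq t\}$ has volume $O(t^{2n(k+1)})$. By
\eqref{eq:applies}, the $L^p$-norm of $f$ on this shell is at most a constant
times
\[
t^{\,m-q(k+1)+2n(k+1)/p}=t^{(k+1)(k-2-\theta)}.
\]
The exponent is positive by \eqref{eq:theta}. Summing over dyadic shells gives
$\lambda\in L^p$.

Suppose now that $g$ is an $L^p$-solution near the origin, and pull it back to
$U\setminus\{0\}\subset X$. We cannot control $g$ on $Z$, so we average the
period over a thin tube. Let $\Psi$ be a smooth $(s,s)$-form with integral $1$
and support in the unit ball of $\cc^s$. Let $\Psi_t$ be its pull-back under
$y\mapsto y/t^{m-k}$, and put
\[
\Phi_t:=\dbar\chi(\|x'\|/t)\wedge\omega\wedge\Psi_t .
\]
The form $\omega\wedge dy_1\wedge\dots\wedge dy_s$ is a polynomial multiple of
the Poincar\'e residue form of $X$. Hence, for small $t$, the form $\Phi_t$ is a
smooth $\dbar$-closed $(n,n-q+1)$-form with compact support in
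$U\setminus\{0\}$. The current $g-u$ is $\dbar$-exact by \eqref{eq:scheja}, so
\begin{equation}\label{eq:tube}
\int_Xg\wedge\Phi_t=\int_Xu\wedge\Phi_t=\Pi\neq0 .
\end{equation}
For the second equality, note that $r\gtrsim t$ and $\|y\|\leq t^{m-k}$ on
$S\cap\supp\Phi_t$. As $m-k>1$, the first factor in \eqref{eq:u} equals $1$
there for small $t$. So $u\wedge\Phi_t$ is the product of \eqref{eq:period},
with $\phi=\chi(\|x'\|/t)$, and $\Psi_t$, pulled back under the $D$-sheeted
projection to $(x',y)$.

We estimate the left side of \eqref{eq:tube} in the coordinates $\hat x=x/t$
and $\hat y=y/t^{m-k}$. The variety $X$ becomes
\[
X_t=\Big\{\sum\hat x_j^D+t^{D(m-k-1)}\sum\hat y_l^D=0\Big\},
\]
and $\Phi_t$ is supported in
$K_t=X_t\cap\{1\leq\|\hat x'\|\leq2,\ \|\hat y\|\leq1\}$. The sets $K_t$ lie in
a fixed compact subset of $\{\hat x\neq0\}$ and have bounded Euclidean volume.
The gradient of the equation of $X_t$ is bounded below on them. Since $\omega$
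has weight $-m$, the Euclidean norm of $\Phi_t$ in the new coordinates is
$O(t^{-m})$.

An invariant monomial of degrees $(i,i')$ acquires the factor
$t^{i+(m-k)i'}$ in these coordinates. The exponent is a positive multiple of
$m$, and it equals $m$ for the degrees $(m,0)$ and $(k,1)$. The monomials of
these two degrees define an immersion of $\{\hat x\neq0\}$. Consequently,
lengths on $K_t$ in the metric of $\Sigma$ are comparable to $t^m$ times
Euclidean lengths, uniformly in $t$. H\"older's inequality now gives
\[
|\Pi|\lesssim t^{-m}\,t^{m(q-1)}\,t^{-2mn/p}\,\|g\|_{L^p(K_t)}
=t^{m(\theta-1)}\,\|g\|_{L^p(K_t)},
\]
where the norm of $g$ is taken in the metric of $\Sigma$. The right side tends
to zero, because $\theta\geq1$ and the sets $K_t$ shrink to the origin in the
original coordinates. This contradiction proves Theorem~\ref{lp}.\qed

\section{Hypersurfaces}\label{sec:hyp}

We prove Theorem~\ref{hyp}. Let $P$ be the polynomial in \eqref{eq:hyp}, let
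$X$ be its zero locus, and put $Q=x_0^{\ell+1}-\sum x_jy_j$. All sums run over
$2\leq j\leq q$. At a critical point of $P$ we have $x_1=0$. If also $Q=0$, then
all coordinates vanish. If $Q\neq0$, then $x_0=0$, and the equations
$\sum x_jP_{x_j}=\sum y_jP_{y_j}=0$ become
\[
2Q^2+(2\ell+2)\sum x_j^{2\ell+2}=0,\qquad2Q^2+E\sum y_j^E=0 .
\]
They give $P=(1-1/\ell)Q^2\neq0$. So $X$ is singular only at the origin.

We are in the situation of Section~\ref{sec:main}, with $n=2q-1$. Here $d_1=E$
and $b_1=a=1$, while $d_j=2\ell+2$ and $b_j=\ell$ for $j\neq1$. Take
\[
h=Q,\quad\kappa_0=\ell+1,\quad\kappa_1=\ell(\ell+3-2q)+1,\quad
\kappa_2=\dots=\kappa_q=1 .
\]
Then $e=(q-1)\ell-1$. Lemma~\ref{obstruction} applies to the inclusion
$F:X\to\cc^{2q}$, with $j_0=1$ and $\nu=(q-1)\ell>e$. Hence $\dbar g=f$ has no
bounded solution near the origin. In view of \eqref{eq:lambda}, it remains to
show that $f$ is bounded on $T\cap\{r\leq1\}$.

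On this set $\|y\|$ is comparable to $r=|x_1|$, and $|x_j|$ is comparable to
$r^\ell$ for $j\geq2$. The equation $P=0$ and the bound $\delta\leq1/(8q)$ give
$|Q^2+x_1^E|\leq r^E/2$. So $|Q|$ is comparable to $r^{E/2}$, and the definition
of $Q$ yields $|x_0|\lesssim r$. Differentiating $P=0$ along $X$ gives
\[
|dQ|_X\lesssim r^{E-\ell}/|Q|\lesssim r^{\ell}.
\]
Therefore the form
\[
\sum y_j\,dx_j=(\ell+1)x_0^\ell\,dx_0-\sum x_j\,dy_j-dQ
\]
has norm $O(r^\ell)$ on $X$. Choose $j$ with $|y_j|\gtrsim r$, and take the
wedge product with the remaining differentials among $dx_2,\dots,dx_q$. We
obtain
\begin{equation}\label{eq:gain}
|dx_2\wedge\dots\wedge dx_q|_X\lesssim r^{\ell-1}.
\end{equation}

By \eqref{eq:u}, the form $f$ is a combination, with coefficients $O(r^e)$, of
wedge products of $q$ of the forms
\[
d\overline{x_1}/r,\qquad d\overline{y_j}/r,\qquad
d\overline{x_j}/r^\ell\qquad(2\leq j\leq q).
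\]
A product with at most $q-2$ factors of the last kind has norm
$O(r^{-2-(q-2)\ell})$. By \eqref{eq:gain}, the same bound holds for a product
which contains all $q-1$ of them. Thus
$|f|_X\lesssim r^{e-2-(q-2)\ell}=r^{\ell-3}$, which proves
Theorem~\ref{hyp}.\qed

\section{Weighted Homogeneous Estimates}\label{sec:weights}

We first prove part (1) of Theorem~\ref{weights}. Write $m_w(z)=w^\beta*z$.
The vector field $\Xi=\sum\beta_kz_k\,\partial/\partial z_k$ is tangent to
$\Sigma^*$. Let $\eta$ be the contraction of $\lambda$ with $\overline\Xi$, and
define
\begin{equation}\label{eq:formula}
g(z):=\frac1{2\pi i}\int_{w\in\cc}\frac{(m_w^*\eta)(z)}{w^{qa}}\,
\frac{dw\wedge d\overline w}{\overline w\,(w-1)} .
\end{equation}
This Cauchy transform along the orbits is due to Ruppenthal and Zeron
\cite{RZ1,RZ2}, who allow a factor $w^\sigma$ with $\sigma\geq-q$. We need
$\sigma=-qa$, so we verify the formula for this exponent.

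The linear map $m_w$ has norm at most $\max(|w|^a,|w|^b)$. Moreover,
$|\eta|_\Sigma\lesssim\|\lambda\|_\infty\varrho^a$, and $\eta=0$ where
$\varrho>R$. Since $\varrho\circ m_w=|w|\varrho$, we get
\begin{equation}\label{eq:pull}
|w|^{-qa}\,|m_w^*\eta|_\Sigma\lesssim
\|\lambda\|_\infty\,\varrho^a\max(1,|w|)^{\gamma+a},
\end{equation}
and the left side vanishes for $|w|>R/\varrho$. The exponent
$\gamma+a=(q-1)(b-a)$ is positive. So, for $\varrho\leq R$,
\[
|g|_\Sigma\lesssim\|\lambda\|_\infty\,\varrho^a\int_{|w|\leq R/\varrho}
\frac{\max(1,|w|)^{\gamma+a}}{|w|\,|w-1|}\,dV_\cc
\lesssim\|\lambda\|_\infty\,\varrho^{-\gamma}.
\]
The constants depend only on $N,q,a,b$ and $R$. The same bound
\eqref{eq:pull} shows that $g$ is locally bounded on all of
$\Sigma\setminus\{0\}$.

Let $\varphi$ be a test form on $\Sigma^*\setminus\{0\}$, and put
$H(w)=w^{-qa}\int m_w^*\lambda\wedge\varphi$. Moving $m_w$ onto $\varphi$ shows
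that $H$ is smooth for $w\neq0$. It vanishes for large $|w|$. It is bounded near
$w=0$, because $|m_w^*\lambda|_\Sigma\leq|w|^{qa}\|\lambda\|_\infty$ for
$|w|\leq1$. Since $\Xi$ is holomorphic and $\dbar\lambda=0$, Cartan's formula
shows that the Lie derivative of $\lambda$ along $\overline\Xi$ is
$\dbar\eta$. Hence
\[
\frac{\partial H}{\partial\overline w}=\frac1{w^{qa}\,\overline w}\,
\big\langle\dbar(m_w^*\eta),\varphi\big\rangle ,
\]
which is $O(1/|w|)$ by \eqref{eq:pull}. We apply the Cauchy-Pompeiu formula
outside a small disc around $w=0$, and let the disc shrink. Together with
Fubini's theorem, this gives
$\langle\lambda,\varphi\rangle=H(1)=\langle\dbar g,\varphi\rangle$. Part (1)
follows.

For part (2) we return to the construction of Section~\ref{sec:main}. Take
$b_0=b-1$ and $b_1=\dots=b_q=b$, and take $s=2n$ variables $y_l$ of weight $a$.
For a large integer $\ell$, put $\kappa_0=\ell b-qa$, and choose
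$\kappa_1,\dots,\kappa_q\geq1$ with sum $\ell(b-1)-qa$. Then $e=qa$. Let $E$ be a
multiple of $ab(b-1)$ with $E/(b-1)>\kappa_0$, and put $d_j=E/b_j$. With
$L=n+q$, define $\Sigma=X$ by the $L+1$ equations
\begin{equation}\label{eq:ci}
\sum_{j=0}^q\xi_j=B_0(y),\qquad
\sum_{j=1}^q\xi_j\,y_{i+j-1}=B_i(y)\quad(1\leq i\leq L).
\end{equation}
Here $B_0$ is a generic homogeneous polynomial of degree $E/a\geq2$, and the
other $B_i$ are generic of degree $E/a+1$. The indices are in range, since
$L+q-1\leq s$ is equivalent to $n\geq2q-1$. The variety $X$ is weighted
homogeneous, and $X\cap\{y=0\}=Z$.

For $y\neq0$ the values $B_0(y),\dots,B_L(y)$ can be prescribed arbitrarily by
varying the polynomials. So, by Sard's theorem, generic equations
\eqref{eq:ci} have independent differentials on $X\cap\{y\neq0\}$. To treat
$y=0$, note that for every $\tau\in\cc^q\setminus\{0\}$ the linear forms
\begin{equation}\label{eq:forms}
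\sum_{j=1}^q\tau_j\,y_{i+j-1}\qquad(1\leq i\leq L)
\end{equation}
are independent, because their matrix is in echelon form. At a point of
$Z\setminus\{0\}$, the first equation in \eqref{eq:ci} has the nonzero
differential $\sum d\xi_j$. The others have the differentials of
\eqref{eq:forms}, with $\tau=(\xi_1,\dots,\xi_q)\neq0$. Hence $X$ is a complete
intersection of dimension $q+s-L=n$, smooth outside the origin.

Let $Y\subset\cc^s$ be the set where the $L\times q$ matrix $(y_{i+j-1})$ has
rank less than $q$. The independence of \eqref{eq:forms} gives
$\dim Y\leq(q-1)+(s-L)=n-1$. So $\cc^{q+1}\times(Y\setminus\{0\})$ has dimension
at most $L$, and the $L+1$ generic equations \eqref{eq:ci} have no common
solution on it. Thus the matrix has rank $q$ on $X\cap\{y\neq0\}$.

Choose $\delta$ so small that $|B_0(y)|\leq|\xi_1|/4$ on $S$. The first equation
then gives $|\xi_0|\geq|\xi_1|/2$ on $S$. So on $T\setminus\{0\}$ we have
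$y\neq0$ and $x_j\neq0$ for all $j$. A tangent vector to $X$ at such a point with
$dy=0$ satisfies $d\xi_1=\dots=d\xi_q=0$, by the rank condition. It then
satisfies $d\xi_0=0$, and therefore $dx=0$. In other words, $y$ is an immersion
along $T\setminus\{0\}$. We can thus write $f=\sum f_I\,d\overline{y_I}$ with
bounded coefficients on the compact set $T\cap\{\varrho=1\}$. Both $f$ and the
$d\overline{y_I}$ have weight $qa$, so this representation extends along the
dilation orbits with the same coefficients. Hence $f$ is bounded, and so is the
form $\lambda$ in \eqref{eq:lambda}, where we choose $\psi$ with support in
$\{\varrho\leq R\}$.

Finally, Lemma~\ref{obstruction} applies to the inclusion of $X$, with $j_0=0$
and $\nu=(q-1)b$. Since $e-\nu=-\gamma$, no solution is $o(\varrho^{-\gamma})$
at the origin. If $\gamma>0$, this excludes bounded solutions. If
$\gamma\leq0$, part (1) provides them. This completes the proof of
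Theorem~\ref{weights}.\qed

\begin{thebibliography}{99}

\bibitem{AZ} F. Acosta and E. S. Zeron, \emph{H\"older estimates for the
$\dbar$-equation on surfaces with simple singularities}, Bol. Soc. Mat.
Mexicana \textbf{12} (2006); arXiv:math/0607502.

\bibitem{ALRSW} M. Andersson, R. L\"ark\"ang, J. Ruppenthal, H. Samuelsson Kalm
and E. Wulcan, \emph{Estimates for the $\dbar$-equation on canonical surfaces},
J. Geom. Anal. \textbf{30} (2020), 2974--3001.

\bibitem{AS} M. Andersson and H. Samuelsson, \emph{A Dolbeault-Grothendieck
lemma on complex spaces via Koppelman formulas}, Invent. Math. \textbf{190}
(2012), 261--297.

\bibitem{FG} J. E. Forn{\ae}ss and E. A. Gavosto, \emph{The Cauchy Riemann
equation on singular spaces}, Duke Math. J. \textbf{93} (1998), 453--477.

\bibitem{FOV} J. E. Forn{\ae}ss, N. {\O}vrelid and S. Vassiliadou, \emph{Local
$L^2$ results for $\dbar$: the isolated singularities case}, Internat. J. Math.
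\textbf{16} (2005), 387--418.

\bibitem{HL} G. M. Henkin and J. Leiterer, \emph{Theory of functions on complex
manifolds}, Monographs in Mathematics 79, Birkh\"auser, 1984.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Mathematics 134, Cambridge Univ. Press, 1998.

\bibitem{LR} R. L\"ark\"ang and J. Ruppenthal, \emph{Koppelman formulas on
affine cones over smooth projective complete intersections}, Indiana Univ.
Math. J. \textbf{67} (2018); arXiv:1509.00987.

\bibitem{OV} N. {\O}vrelid and S. Vassiliadou, \emph{$L^2$-$\dbar$-cohomology
groups of some singular complex spaces}, Invent. Math. \textbf{192} (2013),
413--458.

\bibitem{R1} J. Ruppenthal, \emph{The $\dbar$-equation on homogeneous varieties
with an isolated singularity}, Math. Z. \textbf{263} (2009); arXiv:0803.1188.

\bibitem{R2} J. Ruppenthal, \emph{$L^2$-theory for the $\dbar$-operator on
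compact complex spaces}, Duke Math. J. \textbf{163} (2014); arXiv:1004.0396.

\bibitem{R3} J. Ruppenthal, \emph{$L^2$-Serre duality on singular complex
spaces and rational singularities}, arXiv:1401.4563.

\bibitem{RZ1} J. Ruppenthal and E. S. Zeron, \emph{An explicit
$\dbar$-integration formula for weighted homogeneous varieties}, Michigan
Math. J. \textbf{58} (2009); arXiv:0803.0136.

\bibitem{RZ2} J. Ruppenthal and E. S. Zeron, \emph{An explicit
$\dbar$-integration formula for weighted homogeneous varieties II: forms of
higher degree}, Michigan Math. J. \textbf{59} (2010); arXiv:0811.3742.

\bibitem{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur
Cohomologieklassen}, Math. Ann. \textbf{144} (1961), 345--360.

\bibitem{Si} N. Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier
o\`u l'\'equation $\dbar u=f$ n'admet pas de solution born\'ee pour $f$
born\'ee}, Invent. Math. \textbf{62} (1980), 235--242.

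\end{thebibliography}
\end{document}
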